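\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{maindef}[mainthm]{Definition}
\newtheorem{mainrmk}[mainthm]{Remark}
\newtheorem{construction}[theorem]{Construction}
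\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A logarithmic Kunz theorem in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a noetherian local log ring of residue characteristic $p$ is log regular if and only if the union of its $p$-power Kummer covers has a $p$-completely faithfully flat perfectoid algebra. This is a converse to a construction of Gabber and Ramero, and it extends the regularity criterion of Bhatt, Iyengar and Ma to toric singularities. We also show that perfectoid purity of the Kummer covers forces Kato's dimension equality, and we characterize log regularity by the flatness of a prismatic Frobenius.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the detection of toric singularities by perfectoid rings. Kunz \cite{Kunz} proved that a noetherian $\F_p$-algebra is regular exactly when its Frobenius is flat, and Rodicio \cite{Rod} showed that finite flat dimension is enough. Bhatt, Iyengar and Ma \cite{BIM} found the analogue in mixed characteristic: a noetherian local ring of residue characteristic $p$ is regular exactly when it has a faithfully flat perfectoid algebra. Kato's log regular rings \cite{Kato} are usually singular, so they have no such algebra. Nevertheless, Gabber and Ramero \cite[Chapter 17]{GR} showed that they become perfectoid after one extracts $p$-power roots of the monoid and of suitable coordinates. We ask whether some flatness property of this cover characterizes log regularity, and we answer this affirmatively.

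We first fix the objects involved. Throughout, $p$ is a prime.

\begin{maindef}[The Kummer tower]\label{def:main}
A \emph{local log ring} $(R,P)$ consists of a noetherian local ring $(R,\fm,k)$ with $\operatorname{char}k=p$, a fine saturated sharp monoid $P$, and a map of monoids $\alpha\colon P\to R$ that sends $P^+=P\setminus\{0\}$ into $\fm$. Let $I\subset R$ be the ideal generated by $\alpha(P^+)$, and let $r=\rk P^{\rm gp}$.
\begin{enumerate}
\item Following \cite{Kato}, $(R,P)$ is \emph{log regular} if $R/I$ is regular and
\begin{equation}\label{eq:dim}
\dim R=\dim R/I+r.
\end{equation}
\item Put $P_n=p^{-n}P\subset P^{\rm gp}\otimes\Q$ and $P_\infty=\bigcup_nP_n$. The \emph{Kummer tower} of $(R,P)$ consists of the rings
\[
R_n=R\otimes_{\Z[P]}\Z[P_n],\qquad 0\le n\le\infty.
\]
\end{enumerate}
\end{maindef}

A perfectoid $R_\infty$-algebra $A$ is the same thing as a map from $(R,P)$ to a perfectoid pre-log ring $(A,P_\infty)$, in the sense of \cite[Section 2.3]{KY}, that is the inclusion on monoids. Flatness over $R_\infty$ is then the analogue of log flatness for this map. Our main result is the following.

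\begin{mainthm}\label{thm:main}
For a local log ring $(R,P)$, the following conditions are equivalent.
\begin{enumerate}
\item $(R,P)$ is log regular.
\item There is a perfectoid $R_\infty$-algebra that is $p$-completely faithfully flat over $R_\infty$.
\item There is a perfectoid $R_\infty$-algebra $A$ with $\fm A\ne A$ such that $\Tor_i^{R_\infty}(A,k)=0$ for $\dim R+3$ consecutive integers $i\ge1$.
\item $\Tor_{2j}^{R_\infty}(k,k)=0$ for some $j\ge1$.
\item $R/I$ is regular, and $R_n$ is perfectoid pure for every $n<\infty$.
\end{enumerate}
\end{mainthm}

Here a noetherian local ring is \emph{perfectoid pure} if it has a pure map to a perfectoid ring \cite{BMP}. For $P=0$, the equivalence of (1), (2) and (3) is essentially the theorem of \cite{BIM}, and (4) is the criterion of Auslander, Buchsbaum and Serre.

Let us explain what changes when $P\neq0$. As in \cite{BIM}, one passes from (3) to (4) using the fact that certain radical ideals of perfectoid rings have finite flat dimension. The last step of \emph{loc.\,cit.} is then unavailable. The ring $R_\infty$ is not noetherian, and the maps $R_n\to R_\infty$ need not be flat, so information about $\Tor$ does not descend to a finite level. In fact $k$ has infinite flat dimension over every $R_n$ if $(R,P)$ is log regular and $P$ is not free. What replaces this step is that the ideal of $R_\infty$ generated by $P_\infty^+$ is idempotent. Write the completion of $R$ minimally as a quotient of a log regular ring $T$. In $T_\infty$, every relation then lies in the square of the maximal ideal, even a relation that is linear in the monoid. A single nonzero relation of this kind produces nonzero $\Tor$ classes in all even degrees.

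Condition (5) comes from a statement that needs no regularity hypothesis. Let $\fa\subset\Z[P]$ be the ideal generated by $P^+$.

\begin{mainthm}\label{thm:pure}
Let $(R,P)$ be a local log ring such that $R_n$ is perfectoid pure for every $n<\infty$. Then $\Tor_1^{\Z[P]}(R,\Z[P]/\fa)=0$, and the natural map
\[
R/I\otimes_\Z\gr_\fa\Z[P]\longrightarrow\gr_IR
\]
is an isomorphism. In particular, the equality \eqref{eq:dim} holds.
\end{mainthm}

Finally, we obtain a version of Theorem \ref{thm:main} that involves a single Frobenius map, as Kunz's theorem does. The data below form a pre-log prism of rank $1$ in the terminology of \cite{Kos}.

\begin{mainthm}\label{thm:prism}
Let $(\fS,(\xi))$ be a prism, where $\fS$ is a complete noetherian local ring with perfect residue field. Let $\alpha\colon P\to\fS$ make $(\fS,P)$ a local log ring, and assume that $\delta\circ\alpha=0$. Then $(\fS/\xi,P)$ is log regular if and only if the map
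\[
\Phi\colon\fS\otimes_{\Z[P]}\Z[P_1]\longrightarrow\fS,\qquad s\otimes e^m\longmapsto\phi(s)\,\alpha(pm),
\]
is flat.
\end{mainthm}

For $P=0$ this is the prismatic form of Kunz's theorem, due to Ishizuka and Nakazato \cite{IN}.

\begin{mainrmk}[Related work and scope]
The perfectoid ring used for $(1)\Rightarrow(2)$ is the one of Gabber and Ramero; the corresponding tower is studied in \cite{INS}. The criterion of \cite{BIM} has recently been adapted to perfectoid towers by Hayashi \cite{Hay}, and to Gorenstein rings by Asgharzadeh and Ishizuka \cite{AI}. Conde-Lago and Majadas \cite{CM} characterize log regularity by logarithmic Andr\'e--Quillen homology. Theorem \ref{thm:pure} is close in spirit to the adjunction for perfectoid pure pairs of \cite{CFM}. The operator used in Lemma \ref{lem:even} is that of Gulliksen \cite{Gul} and Eisenbud \cite{Eis}, and the complex is that of Tate \cite{Tate} and Shamash \cite{Sha}.

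To our knowledge, the implications towards log regularity are new in mixed characteristic. Their scope is modest: they answer a natural question that we have not seen posed in print, and they do not settle a named conjecture. We do not prove that (2) holds in mixed characteristic with ``$p$-completely'' deleted, and we do not claim that the number $\dim R+3$ is optimal. By Example \ref{ex:point}, it cannot be replaced by $1$.
\end{mainrmk}

\subsection*{Conventions}
Monoids are commutative and written additively, and $e^m\in\Z[P]$ is the monomial attached to $m\in P$. We regard $\Z$ as a $\Z[P_n]$-algebra by sending $e^m$ to $0$ for all $m\neq0$. Perfectoid rings are those of \cite[Definition 3.5]{BMS}, so perfect $\F_p$-algebras are included. A module $M$ over a ring $B$ is \emph{$p$-completely faithfully flat} if $M\otimes^\LL_BB/p$ is a faithfully flat $B/p$-module placed in degree $0$. The derived $p$-completion of a faithfully flat module has this property, since $p$ acts invertibly on the cone of the completion map. A ring map $B\to A$ is \emph{pure} if $N\to N\otimes_BA$ is injective for every $B$-module $N$.

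We use two results of Kato. The inequality $\dim R\le\dim R/I+r$ holds for every local log ring \cite[Lemma 2.3]{Kato}, and a log regular local ring is a normal domain \cite[Theorem 4.1]{Kato}.

\section{Kummer towers and log regular presentations}

In this section we collect the elementary properties of the rings $R_n$, and we present a complete local log ring as a quotient of a log regular one.

\subsection{Kummer towers}

\begin{notation}
For $0\le n\le\infty$, let $I_n\subset R_n$ be the ideal generated by the image of $P_n^+$. We write $\Lambda=\Z[P_\infty]$.
\end{notation}

\begin{lemma}\label{lem:tower}
Let $(R,P)$ be a local log ring.
\begin{enumerate}
\item For $n\le n'\le\infty$, the map $\Z[P_n]\to\Z[P_{n'}]$ has a $\Z[P_n]$-linear retraction compatible with the maps to $\Z$. Hence $R_n\to R_{n'}$ is a split injection of $R_n$-modules.
\item For $n\le\infty$ we have $R_n/I_n=R/I$. The ring $R_n$ is local with residue field $k$ and maximal ideal $\sqrt{\fm R_n}$.
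\item $I_\infty=I_\infty^2$.
\item If $(R,P)$ is log regular, then so is $(R_n,P_n)$ for $n<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $P$ is saturated, $P_n=P_{n'}\cap P_n^{\rm gp}$. The monomials $e^m$ with $m\in P_{n'}\setminus P_n$ therefore span a $\Z[P_n]$-submodule complementary to $\Z[P_n]$, which gives (1).

For (2), we have $R_n/I_n=R\otimes_{\Z[P]}\Z=R/I$. For $m\in P_n^+$, some power of $e^m$ lies in $\alpha(P^+)\subset\fm$. Thus $I_n\subset\sqrt{\fm R_n}$, and this radical is a maximal ideal with residue field $k$. It is the only maximal ideal because $R_n$ is integral over $R$.

Part (3) follows from $e^m=(e^{m/p})^p$. For (4), the extension $R\subset R_n$ is finite, so $\dim R_n=\dim R$, and we apply (2).
\end{proof}

\subsection{Presentations}

\begin{construction}\label{con:pres}
Suppose that $R$ is complete. Choose a Cohen ring $C$ of $k$ and a map $C\to R$ inducing the identity on residue fields. Choose elements of $\fm$ lifting a basis of $\fm/(\fm^2+I)$, and let $d$ be their number. Together with $\alpha(P^+)$ they generate $\fm$. With $Q=P\oplus\N^d$, we obtain a surjection
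\[
S:=C[\![Q]\!]=C[\![P]\!][\![t_1,\dots,t_d]\!]\longrightarrow R.
\]
As $p\in\fm$, its kernel contains an element $\xi=p-f$ with $f$ in the ideal generated by $Q^+$. If $p=0$ in $R$, we take $f=0$. Put $T=S/\xi$ and $J=\ker(T\to R)$. We write $\fm_T$ and $I_T$ for the ideals attached to the local log ring $(T,P)$.
\end{construction}

\begin{lemma}\label{lem:pres}
The local log ring $(T,P)$ is log regular, and $J\subset\fm_T^2+I_T$. Moreover, $(R,P)$ is log regular if and only if $J=0$.
\end{lemma}

\begin{proof}
The ring $S$ is a local domain of dimension $1+r+d$ and $\xi\ne0$, so $\dim T=r+d$. We have $T/I_T=C[\![t_1,\dots,t_d]\!]/(p-\bar f)$ with $\bar f\in(t_1,\dots,t_d)$, and this ring is regular of dimension $d$. So $(T,P)$ is log regular.

The map $\fm_T/(\fm_T^2+I_T)\to\fm/(\fm^2+I)$ is a surjection between vector spaces of dimension $d$. It is therefore injective, which gives the inclusion. If $(R,P)$ is log regular, then $\dim R=d+r=\dim T$. Since $T$ is a domain, this forces $J=0$. The converse is clear.
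\end{proof}

\section{A homological criterion for log regularity}

In this section we prove $(4)\Rightarrow(1)$ in Theorem \ref{thm:main}.

\subsection{An example}
The log point already shows the general pattern.

\begin{example}\label{ex:point}
Let $R=k$ be a perfect field and $P=\N$. Then $R_\infty=V/x$, where $V=k[x^{1/p^\infty}]$. The kernel of $V\to k$ is flat and idempotent, so $k\otimes^\LL_Vk=k$. The change of rings sequence
\[
\cdots\to\Tor_i^V(k,k)\to\Tor_i^{V/x}(k,k)\to\Tor_{i-2}^{V/x}(k,k)\to\Tor_{i-1}^V(k,k)\to\cdots
\]
shows that $\Tor_i^{R_\infty}(k,k)$ is $k$ for even $i\geq0$ and $0$ for odd $i$. Here $k$ is a perfectoid $R_\infty$-algebra and $(R,P)$ is not log regular. So a single vanishing is not enough in condition (3), and the parity in condition (4) matters.
\end{example}

\subsection{Classes in even degrees}
The next lemma is classical for noetherian rings. We include a proof because we need it without finiteness assumptions.

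\begin{lemma}\label{lem:even}
Let $(B,\fn,k)$ be any local ring, and let $\fb\subset\fn^2$ be an ideal with $\fb\ne\fn\fb$. Then $\Tor_{2j}^{B/\fb}(k,k)\neq0$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Put $\bar B=B/\fb$. Choose a $B$-linear map $\lambda\colon\fb\to k$ and $g\in\fb$ with $\lambda(g)=1$. For a free $B$-module $F$, we obtain a map
\[
\lambda_F\colon\fb F=\fb\otimes_BF\longrightarrow k\otimes_BF
\]
that is natural in $F$.

Let $\bar F$ be a complex of free $\bar B$-modules. Lift it to a graded free $B$-module $F$ with a map $\partial$ of degree $-1$. Then $\partial^2(F)\subset\fb F$. The $B$-linear map $\lambda_F\circ\partial^2$ factors through $k\otimes F$, and it commutes with $\partial$ by the naturality of $\lambda_F$. It thus induces an operator
\[
\chi\colon H_i(k\otimes\bar F)\longrightarrow H_{i-2}(k\otimes\bar F).
\]
This operator is compatible with maps of complexes. Indeed, let $\psi\colon G\to F$ lift a map of complexes $\bar G\to\bar F$. Then $\eta=\psi\partial-\partial\psi$ takes values in $\fb F$, and
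\[
\psi\partial^2-\partial^2\psi=\eta\partial+\partial\eta.
\]
Hence $\lambda_F\circ\eta$ is a homotopy between $\psi\chi$ and $\chi\psi$.

Now write $g=\sum_{i=1}^ax_iy_i$ with $x_i,y_i\in\fn$. Let $G$ be the free $B$-module
\[
G=\bigoplus_{j\ge0}\textstyle\bigwedge^\bullet(B^a)\,u_j,\qquad\deg u_j=2j.
\]
Let $\iota$ be contraction with $(x_1,\dots,x_a)$, let $y=(y_1,\dots,y_a)\in B^a$, and set
\[
\partial(\omega u_j)=\iota(\omega)\,u_j+(y\wedge\omega)\,u_{j-1},\qquad u_{-1}=0.
\]
Then $\partial^2(\omega u_j)=g\,\omega u_{j-1}$. So $\bar G=G/\fb G$ is a complex of free $\bar B$-modules, with $H_0(\bar G)=\bar B/(x_1,\dots,x_a)$. The differential of $k\otimes\bar G$ is zero, and $\chi^j(u_j)=u_0$.

Let $\bar F$ be a free resolution of $k$ over $\bar B$. The surjection $H_0(\bar G)\to k$ lifts to a map of complexes $\psi\colon\bar G\to\bar F$. The class $\psi(u_j)\in\Tor^{\bar B}_{2j}(k,k)$ satisfies
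\[
\chi^j\psi(u_j)=\psi(u_0)=1\in\Tor_0^{\bar B}(k,k),
\]
so it is nonzero.
\end{proof}

\begin{proposition}\label{prop:serre}
If $(R,P)$ is not log regular, then $\Tor_{2j}^{R_\infty}(k,k)\ne0$ for all $j\ge0$.
\end{proposition}

\begin{proof}
Log regularity is unaffected by completion. The ring $(\widehat R)_\infty=\widehat R\otimes_RR_\infty$ is flat over $R_\infty$, and $k\otimes_{R_\infty}(\widehat R)_\infty=k$. So the $\Tor$ groups are also unaffected, and we may assume that $R$ is complete.

Write $R=T/J$ as in Construction \ref{con:pres}. Then $J\neq0$ by Lemma \ref{lem:pres}. Let $B=T_\infty$, let $\fn$ be its maximal ideal, and put $\fb=JB$, so that $B/\fb=R_\infty$. The ideal $\fb$ is finitely generated, and it is nonzero because $T\to B$ is injective. By Nakayama's lemma, $\fb\ne\fn\fb$. Lemma \ref{lem:tower}(3), applied to $T$, gives $I_TB\subset\fn^2$. Since $J\subset\fm_T^2+I_T$, we get $\fb\subset\fn^2$, and Lemma \ref{lem:even} applies.
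\end{proof}

\section{Flatness of perfectoid algebras}

In this section we prove $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ and $(1)\Rightarrow(5)$.

\subsection{The perfectoid cover of a log regular ring}
We use the following consequence of \cite[Lemma 3.9, Theorem 3.10]{BS}.

\begin{lemma}\label{lem:perfection}
Let $(S,(\xi))$ be a prism and $S_{\rm perf}=\varinjlim_\phi S$. Then $S_{\rm perf}/\xi$ has bounded $p^\infty$-torsion, and its $p$-completion is perfectoid.
\end{lemma}

\begin{proposition}\label{prop:cover}
Let $(R,P)$ be log regular. There is a perfectoid $R_\infty$-algebra $A$ that is $p$-completely faithfully flat over $R_\infty$ and pure over $R_n$ for all $n<\infty$.
\end{proposition}

\begin{proof}
By \cite[$0_{\rm III}$, 10.3.1]{EGA} there is a flat local map $R\to R'$, with $R'$ complete noetherian, such that $R'/\fm R'$ is a perfect field. Then $(R',P)$ is log regular, and $R_n\to R'_n$ is faithfully flat for all $n\le\infty$. So we may assume that $R$ is complete and $k$ is perfect. By Lemma \ref{lem:pres} we have $R=S/\xi$ with $S=W(k)[\![Q]\!]$.

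Let $\phi$ be the Frobenius lift on $S$ that extends the Witt vector Frobenius and sends $e^q$ to $e^{pq}$. The local map of $\delta$-rings $S\to W(k)$ killing $Q^+$ sends $\xi$ to $p$. Hence $\delta(\xi)$ is a unit, and $(S,(\xi))$ is a prism. Since $k$ is perfect,
\[
S_{\rm perf}=\bigcup_nW(k)[\![Q_n]\!]=S\otimes_{\Z[Q]}\Z[Q_\infty].
\]
Thus $S_{\rm perf}/\xi=B_\infty$, where $B_n=R\otimes_{\Z[Q]}\Z[Q_n]$ is the Kummer tower of $(R,Q)$. Let $A$ be the $p$-completion of $B_\infty$. It is perfectoid by Lemma \ref{lem:perfection}.

For $n\le\infty$, the ring $B_n$ is obtained from $R_n$ by adjoining $p$-power roots of $t_1,\dots,t_d$, so it is a nonzero free $R_n$-module. The case $n=\infty$ shows that $A$ is $p$-completely faithfully flat over $R_\infty$. For $n<\infty$, Lemma \ref{lem:tower}(1) gives a $B_n$-linear retraction $B_\infty\to B_n$. It extends to $A$ because $B_n$ is $p$-complete. Hence $R_n\to B_n\to A$ is pure.
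\end{proof}

This proves $(1)\Rightarrow(2)$ and $(1)\Rightarrow(5)$. If $A$ is as in (2), then
\[
A\otimes^\LL_{R_\infty}k=(A\otimes^\LL_{R_\infty}R_\infty/p)\otimes^\LL_{R_\infty/p}k
\]
is nonzero and concentrated in degree $0$. This proves $(2)\Rightarrow(3)$.

\subsection{Passing to the residue field}
The argument of this subsection is that of \cite{BIM}. Recall that a perfectoid ring $A$ is reduced, that some unit multiple $\varpi$ of $p$ has a compatible system of $p$-power roots in $A$, and that $A/(\varpi^{1/p^\infty})$ is perfect; see \cite[Lemma 3.9]{BMS} and \cite[Section 2.1]{CS}.

\begin{lemma}\label{lem:flatideal}
Let $A$ be a reduced ring, and let $x\in A$ have a compatible system of $p$-power roots. Then the ideal $(x^{1/p^\infty})$ is flat.
\end{lemma}

\begin{proof}
Let $M$ be the colimit of copies of $A$ along multiplication by $x^{(p-1)/p^{n+1}}$, for $n\geq0$. It is flat. Multiplication by $x^{1/p^n}$ on the $n$-th copy defines a surjection $M\to(x^{1/p^\infty})$. If $ax^{1/p^n}=0$, then $ax^{1/p^{n+1}}=0$ because $A$ is reduced, so $a$ maps to zero in the next copy. The surjection is therefore injective.
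\end{proof}

\begin{proposition}
In Theorem \ref{thm:main}, condition \textup{(3)} implies condition \textup{(4)}.
\end{proposition}

\begin{proof}
Let $x_1,\dots,x_N$ be a system of parameters of $R$. Starting from $A$, divide successively by
\[
(\varpi^{1/p^\infty}),\ (x_1^{1/p^\infty}),\ \dots,\ (x_N^{1/p^\infty}),
\]
and call the result $A_0$. From the first step on, each quotient is perfect. By Lemma \ref{lem:flatideal}, $A_0$ has flat dimension at most $N+1$ over $A$. Also $A_0=A/\sqrt{\fm A}\ne0$, and $R_\infty$ acts on it through $k$ by Lemma \ref{lem:tower}(2).

Suppose that $\Tor_b^{R_\infty}(A,k)=0$ for $s\le b\le s+N+2$. The spectral sequence
\[
E^2_{a,b}=\Tor_a^A\bigl(A_0,\Tor_b^{R_\infty}(A,k)\bigr)\ \Longrightarrow\ \Tor_{a+b}^{R_\infty}(A_0,k)
\]
is concentrated in the columns $0\le a\le N+1$. Its abutment therefore vanishes in degrees $s+N+1$ and $s+N+2$, one of which is even. Since $A_0$ is a nonzero $k$-vector space, $\Tor^{R_\infty}(k,k)$ vanishes in the same degrees.
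\end{proof}

Together with Proposition \ref{prop:serre}, this shows that conditions (1)--(4) are equivalent.

\section{Purity of Kummer covers}

In this section we prove Theorem \ref{thm:pure}, and with it the remaining implication $(5)\Rightarrow(1)$. We show that perfectoid $\Lambda$-algebras satisfy a $\Tor$-independence property, and that this property descends along pure maps.

\subsection{Tor-independence}

\begin{lemma}\label{lem:torind}
Let $A$ be a perfectoid ring and $\beta\colon P_\infty\to A$ a map of monoids. Then $\Tor_1^\Lambda(A,\Z)$ is $p$-divisible.
\end{lemma}

\begin{proof}
Write $A=W(A^\flat)/\xi$ with $\xi$ a distinguished nonzerodivisor. We lift $\beta$ as in \cite[Section 2.3]{KY}. Since $P_\infty$ is uniquely $p$-divisible, the formula
\[
\beta^\flat(m)=(\beta(m),\beta(m/p),\beta(m/p^2),\dots)
\]
defines a map of monoids $P_\infty\to A^\flat$. Its Teichm\"uller lift makes $W(A^\flat)$ a $\Lambda$-algebra, compatibly with the map to $A$.

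Put $D=W(A^\flat)\otimes^\LL_\Lambda\Z$. Its derived reduction modulo $p$ is $A^\flat\otimes^\LL_{\F_p[P_\infty]}\F_p$. Maps of perfect rings are $\Tor$-independent \cite[Lemma 3.16]{BSWitt}, so this is a perfect ring $E$ placed in degree $0$. The natural map $D\to W(E)$ is thus an isomorphism modulo $p$, and it identifies $W(E)$ with the derived $p$-completion of $D$.

The complex $A\otimes^\LL_\Lambda\Z$ is the cone of $\xi$ on $D$. Its derived $p$-completion is therefore the cone of $\xi$ on $W(E)$. A distinguished element in the Witt vectors of a perfect ring is a nonzerodivisor \cite[Lemma 2.34]{BS}, so this completion is concentrated in degree $0$.

Let $H=\Tor_1^\Lambda(A,\Z)$. The group $\Ext^1_\Z(\Q_p/\Z_p,H)$ embeds into $H_1$ of the completion, so it vanishes. Its reduction modulo $p$ is $H/p$.
\end{proof}

\subsection{Passing to infinite level}

\begin{lemma}\label{lem:limit}
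If every $R_n$ with $n<\infty$ is perfectoid pure, then there is a pure map from $R_\infty$ to a perfectoid ring.
\end{lemma}

\begin{proof}
Choose pure maps $R_n\to A_n$ with $A_n$ perfectoid, and put $A'=\varinjlim_n\prod_{m\ge n}A_m$. This is an $R_\infty$-algebra. Its $p$-completion $A$ is perfectoid, since perfectoid rings are stable under products and $p$-completed filtered colimits.

For $m\ge n$, the map $R_n\to R_m\to A_m$ is pure by Lemma \ref{lem:tower}(1). Hence $R_n\to\prod_{m\ge n'}A_m$ is pure for $n'\ge n$, and so is $R_n\to A'$. Purity over the noetherian local ring $R_n$ can be tested on the injective hull of $k$ \cite[Proposition 6.11]{HR}. Each element of this module is killed by a power of $p$, so its tensor products with $A'$ and with $A$ agree. Thus $R_n\to A$ is pure.

It suffices to test the purity of $R_\infty\to A$ on a finitely presented module $M$. Such a module has the form $M_n\otimes_{R_n}R_\infty$. For $m\ge n$, the map
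\[
M_n\otimes_{R_n}R_m\longrightarrow M_n\otimes_{R_n}A=M\otimes_{R_\infty}A
\]
is injective because $R_m\to A$ is pure. Now take the colimit over $m$.
\end{proof}

\subsection{The dimension equality}

\begin{proof}[Proof of Theorem \ref{thm:pure}]
Let $R_\infty\to A$ be as in Lemma \ref{lem:limit}. A pure map of modules is a filtered colimit of split injections \cite[Tag 058K]{SP}. The functor $M\mapsto\Tor_1^\Lambda(M,\Z)/p$ commutes with filtered colimits, so it takes $R_\infty\to A$ to an injection. By Lemma \ref{lem:torind},
\begin{equation}\label{eq:div}
\Tor_1^\Lambda(R_\infty,\Z)/p=0.
\end{equation}
The identity $R\otimes^\LL_{\Z[P]}\Z=(R\otimes^\LL_{\Z[P]}\Lambda)\otimes^\LL_\Lambda\Z$ gives an exact sequence
\[
\Tor_1^{\Z[P]}(R,\Lambda)\longrightarrow\Tor_1^{\Z[P]}(R,\Z)\longrightarrow\Tor_1^\Lambda(R_\infty,\Z)\longrightarrow0,
\]
whose first map is induced by $\Lambda\to\Z$. By Lemma \ref{lem:tower}(1), $\Lambda\to\Z$ factors through the free $\Z[P]$-module $\Z[P]$, so the first map is zero. By \eqref{eq:div}, the finitely generated $R$-module $\Tor_1^{\Z[P]}(R,\Z)$ is then $p$-divisible. It vanishes by Nakayama's lemma.

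Each $\fa^j/\fa^{j+1}$ is a finite direct sum of copies of the $\Z[P]$-module $\Z$. By induction, $\Tor_1^{\Z[P]}(R,\Z[P]/\fa^j)=0$ for all $j$. The sequence
\[
0\to\fa^j/\fa^{j+1}\to\Z[P]/\fa^{j+1}\to\Z[P]/\fa^j\to0
\]
therefore stays exact after tensoring with $R$. This says that $R/I\otimes_\Z\fa^j/\fa^{j+1}\to I^j/I^{j+1}$ is bijective, as claimed.

In particular, $\gr_IR$ is flat over $R/I$. Its closed fiber is the tangent cone of $k[P]$ at the origin, which has dimension $r$. The dimension formula for flat local maps, applied at the homogeneous maximal ideal, gives
\[
\dim R=\dim\gr_IR=\dim R/I+r.\qedhere
\]
\end{proof}

Under condition (5) the ring $R/I$ is regular, and \eqref{eq:dim} holds by Theorem \ref{thm:pure}. So $(R,P)$ is log regular, and the proof of Theorem \ref{thm:main} is complete.

\section{Applications}

We end with the prismatic criterion stated in the introduction, and with a criterion in terms of absolute integral closures.

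\subsection{Flatness of Frobenius}

\begin{proof}[Proof of Theorem \ref{thm:prism}]
Put $R=\fS/\xi$, and let $\fS_n$ be the Kummer tower of $(\fS,P)$. The assumption $\delta\circ\alpha=0$ gives $\phi(\alpha(m))=\alpha(pm)$, so $\Phi\colon\fS_1\to\fS$ is well defined. It is a local map.

Suppose that $\Phi$ is flat, and hence faithfully flat. Its base change along $\fS_1\to\fS_\infty$ is identified with
\[
\phi_\infty\colon\fS_\infty\longrightarrow\fS_\infty,\qquad s\otimes e^m\longmapsto\phi(s)\otimes e^{pm}.
\]
So $\phi_\infty$ is faithfully flat. It extends $\phi$ and maps $\fS_{n+1}$ into $\fS_n$, and therefore $\varinjlim_{\phi_\infty}\fS_\infty=\fS_{\rm perf}$. It follows that
\[
R_\infty=\fS_\infty/\xi\longrightarrow\fS_{\rm perf}/\xi
\]
is faithfully flat. By Lemma \ref{lem:perfection}, condition (2) of Theorem \ref{thm:main} holds. Hence $(R,P)$ is log regular.

Conversely, suppose that $(R,P)$ is log regular, and put $d=\dim R/I$. Let $\bar\fS$ be the quotient of $\fS$ by the ideal generated by $\alpha(P^+)$. Since $\bar\fS/\xi=R/I$, the embedding dimension of $\bar\fS$ is at most $d+1$. On the other hand,
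\[
\dim\bar\fS\ge\dim\fS-r=\dim R+1-r=d+1.
\]
Thus $\bar\fS$ is regular of dimension $d+1$, and $(\fS,P)$ is log regular. By Lemma \ref{lem:tower}(4), both $\fS$ and $\fS_1$ are domains.

The ring $\bar\fS$ inherits a $\delta$-structure. If $\fn$ is its maximal ideal, then $\delta(\fn^2)\subset\fn$, whereas $\delta(p)$ is a unit. So $p\notin\fn^2$. It follows that $p$ is a nonzerodivisor on $\fS$ and on $\fS_1$, and that $(\fS/p,P)$ is log regular. By Lemma \ref{lem:pres}, $\fS/p\cong k[\![P\oplus\N^d]\!]$. The reduction of $\Phi$ is then the map
\[
k[\![P_1\oplus\N^d]\!]\longrightarrow k[\![P\oplus\N^d]\!]
\]
given by Frobenius on $k$ and multiplication by $p$ on exponents. It is finite free, because $k$ is perfect and $p\colon P_1\to P$ is bijective. The local criterion of flatness shows that $\Phi$ is flat.
\end{proof}

\subsection{Absolute integral closures}
Suppose that $R$ is a domain and that $0\notin\alpha(P)$. Let $R^+$ be an absolute integral closure of $R$. The multiplicative group of its fraction field is divisible, so $\alpha$ extends to $P_\infty^{\rm gp}$. The image of $P_\infty$ is integral over $R$, so any such extension makes $R^+$ an $R_\infty$-algebra.

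\begin{corollary}
If $R^+$ has finite flat dimension over $R_\infty$, then $(R,P)$ is log regular. In particular, $R$ is normal.
\end{corollary}

\begin{proof}
The $p$-completion $A$ of $R^+$ is perfectoid \cite[Section 3]{BIM}, and $A\otimes^\LL_{R_\infty}k=R^+\otimes^\LL_{R_\infty}k$. Also $\fm A\neq A$, because $R^+$ is integral over $R$. So condition (3) of Theorem \ref{thm:main} holds.
\end{proof}

\end{document}
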